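\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand*{\defn}[1]{\textbf{\textit{\boldmath #1}}}

\begin{document}

\title{Hamiltonicity Without Holes:\\ A Threshold Between Hexagons and Octagons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{patch} is a 2-connected bipartite plane graph of maximum degree~3 in which every interior vertex has degree exactly~3. The main examples are the hole-free (``solid'') hexagonal grid graphs, for which Hamiltonicity is conjectured to be in P. We prove that Hamiltonicity is ASP-complete in patches made of hexagons and octagons, so the absence of holes does not by itself make the problem easy. We then prove that patches with faces of length at most~6 behave differently. From any 2-factor, one can reach a 2-factor with the fewest possible cycles by flipping straight strips of faces, without ever increasing the number of cycles. It follows that every gadget built from such patches satisfies the delta-matroid exchange axiom. In particular, these gadgets simulate a breakable vertex of Tree-Residue Vertex-Breaking only when its degree is at most~3, which is the polynomial case of that problem. Finally, we give a polynomial-time algorithm for these patches when no three flippable faces meet at a vertex. The full conjecture for solid hexagonal grid graphs remains open.
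\end{abstract}

\section{Introduction}

Hardness proofs for Hamiltonicity in grid graphs rely on holes. A hole surrounds itself with vertices of degree~2, these force edges into the cycle, and the forced edges serve as wires between gadgets. This is the pattern of the original NP-hardness proof \cite{IPS}, of the later proofs through Tree-Residue Vertex-Breaking (TRVB) \cite{DR-grid,DR-trvb}, and of the recent ASP-completeness proofs of the MIT Hardness Group \cite{MIT}. Recall that a search problem is \defn{ASP-complete} if every NP search problem reduces to it with a polynomial-time bijection between solutions \cite{YS}. Finding a solution, or one more solution, is then NP-hard, and counting solutions is \#P-complete.

A grid graph without holes is called \defn{solid}. Umans and Lenhart \cite{UL} decide Hamiltonicity of solid square grid graphs in polynomial time, by merging the cycles of a 2-factor along ``alternating strips''. Sheffield \cite{Sheffield} extended their result using height functions. Arkin et al.~\cite{Arkin} conjectured that solid \emph{hexagonal} grid graphs are also easy. Demaine and Rudoy \cite{DR-grid} settled the other cases left open in that classification. They endorse the conjecture, but report that a direct translation of the Umans--Lenhart algorithm and its proofs fails.

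One might hope that the lattice is irrelevant, and that it is enough for the graph to be planar, bipartite, and cubic away from its outer face. The recent proof of Barnette's conjecture \cite{OpenAI} (see also \cite{Li}) points in that direction: every 3-connected cubic bipartite planar graph is Hamiltonian. We show that this hope is false, and we locate the face length at which hardness gadgets first appear.

\subsection{Our Results}

\begin{definition}
A \defn{patch} is a 2-connected simple bipartite plane graph of maximum degree~3 in which every vertex of degree~2 lies on the outer face. It is a \defn{6-patch} if every bounded face has length 4 or~6.
\end{definition}

Every 2-connected solid hexagonal grid graph is a 6-patch.

Our first result is that Hamiltonicity is ASP-complete in patches whose bounded faces are all hexagons or octagons (Theorem~\ref{thm:hard}). The difficulty is that no interior edge is forced by a vertex of degree~2. We force all the wires from the outer face instead, through nested layers of hexagons.

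Our second result is an exchange theorem for 6-patches (Theorem~\ref{thm:merge}), a hexagonal counterpart of the alternating-strip analysis of \cite{UL}. It shows that the number of cycles in a 2-factor can always be minimized without an uphill move (Corollary~\ref{cor:local}). It holds for any number of patches, of any size, wired together in any way, planar or not. We use this generality to show that no combination of 6-patches simulates a breakable TRVB vertex of degree at least~4 (Corollary~\ref{cor:nogadget}). So the octagons in our reduction cannot be replaced by gadgets with smaller faces, however large those gadgets are.

Our third result is a polynomial-time algorithm for 6-patches in which no vertex lies on three faces that can be flipped (Theorem~\ref{thm:narrow}). Table~\ref{tbl} summarizes.

We do \emph{not} prove the conjecture of Arkin et al. The exchange theorem guarantees a short improving sequence of moves, but in general we do not know how to find one efficiently.

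\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Bounded faces} & \textbf{Breakable degree 4?} & \textbf{Hamiltonicity}\\\hline
Length 6 or 8 & yes & ASP-complete [\S\ref{sec:hard}]\\\hline
Length at most 6 & impossible [\S\ref{sec:gadgets}] & no uphill moves needed [\S\ref{sec:merge}]\\\hline
Length at most 6, narrow & impossible [\S\ref{sec:gadgets}] & P [\S\ref{sec:narrow}]\\\hline
\end{tabular}
\caption{Our results on patches.}
\label{tbl}
\end{table}

\section{Switch Systems and Tree-Residue Vertex-Breaking}

An instance of \defn{TRVB} \cite{DR-trvb} is a multigraph in which some vertices are marked breakable. Breaking a vertex detaches its edges from one another, giving each its own new endpoint. A solution is a set of breakable vertices whose breaking turns the multigraph into a tree. We use two known results.

\begin{theorem}[\cite{MIT}]\label{thm:trvb-hard}
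TRVB is ASP-complete on planar multigraphs whose breakable vertices have degree~4 and whose unbreakable vertices have degree~1.
\end{theorem}

\begin{theorem}[\cite{DR-trvb}, using matroid parity \cite{Lovasz}]\label{thm:trvb-easy}
TRVB is solvable in polynomial time when every breakable vertex has degree at most~3.
\end{theorem}

The link between TRVB and Hamiltonian cycles is also known \cite{DR-trvb,MIT}. We restate it in the form we need.

\begin{definition}
A \defn{switch system} is a plane graph made of vertex-disjoint even cycles, called \defn{switches}, and paths, called \defn{wires}. Each switch bounds a face. The wires are disjoint, meet the switches only at their ends, and pair up all the switch vertices. A \defn{setting} chooses one of the two perfect matchings in each switch. It is a \defn{solution} if the chosen edges and the wires form a single cycle.
\end{definition}

\begin{lemma}\label{lem:switch}
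Consider a connected plane TRVB instance in which every face meets a breakable vertex, and breakable vertices have degree at least~2. It yields a switch system with one switch of length $2d$ for each breakable vertex of degree $d$, and their solutions are in bijection. Up to the lengths of its wires, every connected switch system arises in this way. Both constructions take polynomial time.
\end{lemma}

\begin{proof}
Thicken the vertices to disks and the edges to bands. The boundary of the disk at a breakable vertex of degree $d$ has $2d$ sides, which alternately cross a band and lie between two bands. Make it a switch, and make the rest of the boundary of the thickened graph into wires. Choose the sides that cross bands if the vertex is broken, and the other sides if it is not. The chosen sides and the wires then form the boundary of a thickening of the broken graph. This boundary is a single curve exactly when the broken graph is a tree.

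Conversely, take a connected switch system on the sphere and shrink each switch to a point. All degrees are even, so the faces can be shaded like a checkerboard, and each face is a disk. Make the shrunken switches breakable. Put an unbreakable vertex in each shaded face, with an edge to each corner at which the face meets a switch. Thickening this instance gives back the system.
\end{proof}

\section{ASP-Completeness for Hexagons and Octagons}
\label{sec:hard}

\begin{theorem}\label{thm:hard}
Finding Hamiltonian cycles is ASP-complete in patches whose bounded faces all have length 6 or~8.
\end{theorem}

\begin{proof}
We reduce from the problem in Theorem~\ref{thm:trvb-hard}. An instance that is disconnected, or has no breakable vertex, can be solved directly and has at most one solution. For these we output a single hexagon, which has one Hamiltonian cycle, or three hexagons around a vertex, which has none because it has 13 vertices. Otherwise, Lemma~\ref{lem:switch} gives a system whose switches are octagons. We turn it into a patch $G$ by subdividing the wires and adding edges.

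\paragraph{Layout.}
Shrink each switch to a point, and draw the result in the plane with polygonal wires and polynomially many bends. Bend the wires near each point so that one leaves to the left and seven leave to the right. A \defn{U-turn} is a local extremum of the $x$-coordinate in the interior of a wire. Perturb the drawing so that no segment is vertical, and all the points and U-turns have distinct $x$-coordinates.

Cut the plane into \defn{slabs} by vertical lines. Give each switch and each U-turn its own block of consecutive slabs, as follows.
\begin{itemize}
\item A switch gets five slabs. Redraw it as a small convex octagon with one vertex in the first slab, one in the last, and an upper and a lower vertex in each of the other three. The wire at the first vertex runs left, and the other seven wires run right.
\item A U-turn gets two slabs. The \defn{turn slab} contains its tip, and the other slab is crossed by both of its branches. Across the second slab, between the two branches, draw a \defn{barrier}. Barriers are not part of $G$.
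\end{itemize}
Put one additional slab before and after every block. All remaining pieces of wire cross their slabs from one side to the other, and the two outermost half-planes are empty.

Removing the barriers and the filled octagons cuts the slabs into \defn{cells}. Each cell is unbounded upward, downward, or both. Choose one unbounded direction as its \defn{exit}.

The wires meet a cell in disjoint \defn{arcs}. Each arc separates the cell, and we call the side away from the exit its \defn{inside}. Nesting of insides arranges the arcs of a cell into a rooted forest, whose roots can be reached from the exit. Outside the turn slabs, every arc has at most one child.

\paragraph{The graph.}
For an arc $\alpha$, let $n(\alpha)$ be the number of arcs in its subtree, including $\alpha$. Place $2n(\alpha)-1$ vertices in the interior of $\alpha$. Call them alternately \defn{major} and \defn{minor}, with a major vertex first and last. Then $\alpha$ has $n(\alpha)-1$ minor vertices, and its children have $n(\alpha)-1$ major vertices in total. The arc and its children lie on the boundary of one region of the cell, so we can match these two sets by noncrossing edges. Call those edges \defn{links}.

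Let $G$ consist of the switches, the subdivided wires, and the links. It is a simple plane graph of polynomial size. Every vertex has degree~3, except that the major vertices of root arcs have degree~2. These can be reached from an exit, so they lie on the outer face.

Number the slabs from left to right. In even slabs, color the major vertices white, and the minor and switch vertices black. In odd slabs, use the opposite colors. An edge within a slab has exactly one major end. An edge between neighboring slabs joins two major vertices or two switch vertices. So $G$ is bipartite.

\paragraph{Solutions.}
We claim that a Hamiltonian cycle of $G$ uses every wire edge and no link. We argue down each forest, starting at the roots. Suppose that no link at a major vertex of $\alpha$ is used, which holds vacuously for a root. Then both wire edges at each major vertex are used. These include all wire edges that meet $\alpha$. Each minor vertex of $\alpha$ now has two used edges, so no link to a child is used. This proves the claim.

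Each switch vertex must therefore use exactly one switch edge. So the Hamiltonian cycles of $G$ are exactly the solutions of the switch system.

\paragraph{Faces.}
Consider the region between an arc and its children. Two consecutive links to the same child enclose a hexagon. We call the other pieces of the region \defn{sectors}. A sector meets the boundary of its cell in one interval between consecutive ends of arcs, possibly passing through infinity. Define its \defn{weight} to be the number of edges on it whose two ends are both major or minor vertices of that cell. The weight is
\begin{itemize}
\item 0 for the inside of an arc with no children;
\item 2 between an arc and its first or last child (one link and one wire edge); and
\item 4 between two consecutive children (two links and two wire edges).
\end{itemize}
Weight~4 occurs only in turn slabs, and no two turn slabs are adjacent. A bounded sector of weight~0 lies inside a U-turn, next to a barrier, or between an octagon and a wire leaving one of its six middle vertices.

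The parts of cells outside all root arcs belong to the outer face, and so do the unbounded sectors. Apart from the switches and the hexagons above, a bounded face is therefore of one of three kinds.
\begin{enumerate}[(i)]
\item \emph{The face inside a U-turn.} It consists of a sector in the turn slab and two sectors along the barrier, each of weight~0, and a sector of weight~2 in the next slab. Four of its edges cross vertical lines. Its length is~6.
\item \emph{Two sectors glued along a vertical segment between a wire and a switch edge.} The right sector has weight~2, and the left one has weight 0 or~2. The face also has the switch edge, the two wire edges at its ends, and one wire edge crossing the line. Its length is 6 or~8.
\item \emph{Two sectors glued along any other vertical segment between consecutive wires.} Their weights are 2 and~2, or 2 and~4. Two more edges cross the line. Its length is 6 or~8.
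\end{enumerate}

If $G$ is 2-connected, it is thus a patch of the required kind, and we output it. If not, it has no Hamiltonian cycle, and we output three hexagons around a vertex.
\end{proof}

\section{Merging Cycles in 6-Patches}
\label{sec:merge}

We work with several patches joined by forced edges, so that the result also applies to gadgets.

\begin{definition}
An \defn{assembly} is a disjoint union of 6-patches in which some degree-2 vertices, called \defn{terminals}, are paired up by extra edges, called \defn{wires}. The wires are arbitrary and may cross. A \defn{state} is a 2-factor of the assembly that contains every wire. We write $c(F)$ for the number of cycles of a state $F$.
\end{definition}

A single 6-patch with no terminals is an assembly, and its states are its 2-factors.

\subsection{Heights}

We use height functions, which are standard for matchings and 2-factors \cite{Thurston,Sheffield}. Orient every patch edge $e$ from black to white, and let $L(e)$ and $R(e)$ be the faces of its patch on its left and right. We say that $e$ is a \defn{left edge} of $L(e)$ and a \defn{right edge} of $R(e)$. Left and right edges alternate around every face.

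Let $F$ and $F'$ be states, and let $M$ and $M'$ be the sets of edges they omit. Both are matchings, and both cover exactly the terminals and the vertices of degree~3 in their patch. So $1_{M'}-1_M$ is a circulation on each patch. Hence there is a unique integer function $\delta$ on the faces, zero on each outer face, with
\begin{equation}\label{eq:height}
\delta(L(e))-\delta(R(e))=1_{M'}(e)-1_M(e).
\end{equation}
The \defn{distance} from $F$ to $F'$ is $\sum_f|\delta(f)|$. Adjacent faces differ by at most~1, so the distance is at most $n^2$ in an assembly with $n$ vertices. Exchanging black and white exchanges left and right and negates~$\delta$.

Across each edge $e$, draw an \defn{arrow} from $L(e)$ to $R(e)$ if $e\in M$, and from $R(e)$ to $L(e)$ if $e\notin M$. By \eqref{eq:height}, $\delta$ never decreases along an arrow.

\begin{lemma}\label{lem:acyclic}
The arrows have no directed cycle through bounded faces only.
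\end{lemma}

\begin{proof}
Such a cycle gives a simple closed curve that avoids the outer face. Say that it crosses $a$ edges of $M$ and $a'$ other edges. By the direction of the arrows, all crossed edges of $M$ have inner ends of one color, say black, and all other crossed edges have white inner ends.

Suppose there are $b$ black and $w$ white vertices inside the curve. None is on the outer face, so each has degree~3 and is covered by $M$. Counting edges of $M$ gives $b-w=a$, and counting all edges gives $3(b-w)=a-a'$. Thus $2a+a'=0$, which is impossible.
\end{proof}

If the edges of a cycle alternate between $F$ and $M$, we can \defn{flip} it by exchanging the two kinds, which gives another state. The next lemma is well known for perfect matchings of hexagonal systems \cite{ZGC}.

\begin{lemma}\label{lem:flips}
Any two states are connected by flips of bounded faces.
\end{lemma}

\begin{proof}
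If $F\ne F'$, we may assume by symmetry that $\delta>0$ somewhere. Follow arrows from that face. We stay among faces with $\delta>0$, which are bounded, so by Lemma~\ref{lem:acyclic} we reach a face with no outgoing arrow. Its right edges are in $M$ and its left edges are not. Flipping it lowers $\delta$ by~1 there and changes it nowhere else. This reduces the distance, so we can repeat until $F=F'$.
\end{proof}

\subsection{Slides}

Flipping one hexagon can add two cycles, so we need a larger move.

\begin{definition}
A \defn{strip} is a sequence of distinct bounded faces $f_0,\dots,f_k$, with $k\ge0$, in which consecutive faces share an edge, and the two shared edges on each intermediate face are opposite. A \defn{slide} is a flip of the cycle that bounds a strip.
\end{definition}

In a hexagonal grid graph, a strip is a straight row of hexagons.

\begin{theorem}\label{thm:merge}
Let $F$ and $F'$ be states of an assembly. Suppose that an edge of $F'$ in a patch $P$ joins two different cycles of $F$. Then some slide within $P$ takes $F$ to a state $F_1$ that is closer to $F'$ and has $c(F_1)\le c(F)$.
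\end{theorem}

\begin{proof}
We find a face where two cycles meet, grow a strip from it, and compute the effect of the slide.

\paragraph{The first face.}
Let $e$ be the given edge, and let $X$ be the vertex set of the cycle of $F$ through one of its ends. The edges of $P$ leaving $X$ form a cut contained in $M$. Their duals form a union of cycles in the dual of $P$. Let $\gamma$ be such a cycle through $e$.

By \eqref{eq:height}, $\delta$ weakly increases from left to right across every edge of $\gamma$. It strictly increases across $e$, because $e\notin M'$. So $\delta(R(e))>0$ or $\delta(L(e))<0$, and by exchanging colors we may assume the former. Walk along $\gamma$, first crossing $e$ from left to right, and continue as long as edges are crossed from left to right. We cannot go all the way around, because $\delta$ would have increased. So we stop at a face $f_0$ with $\delta(f_0)>0$ whose two edges on $\gamma$ are both right edges.

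The face $f_0$ is bounded, so it is a square or a hexagon. Any two right edges of such a face are joined by a left edge. We can therefore write the two edges as $p_0x_0$ and $q_0y_0$, where $p_0q_0$ is an edge of $f_0$. The edge $p_0q_0$ meets an edge of $M$, so it is in $F$. The edge $p_0x_0$ leaves $X$, so
\begin{equation}\label{eq:different}
\text{$p_0$ and $x_0$ lie on different cycles of $F$.}
\end{equation}

\paragraph{The strip.}
Suppose we have a face $f_t$ with $\delta(f_t)>0$, whose boundary contains a path $x_t,p_t,q_t,y_t$ in which $p_tx_t$ and $q_ty_t$ are right edges belonging to $M$. Every left edge of $f_t$ meets one of these two, so all left edges are in $F$.

If $f_t$ is a square, stop. Otherwise, name its vertices $p_t,x_t,p_{t+1},q_{t+1},y_t,q_t$ in order. If its third right edge $p_{t+1}q_{t+1}$ is in $M$, stop. If not, let $f_{t+1}$ be the face across that edge. There is an arrow from $f_t$ to $f_{t+1}$, so $\delta(f_{t+1})>0$ and $f_{t+1}$ is bounded.

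An edge between two bounded faces has ends of degree~3, since a vertex of degree~2 lies on only two faces and one of them is the outer face. At each of $p_{t+1}$ and $q_{t+1}$, both edges of $f_t$ are in $F$. So their third edges $p_{t+1}x_{t+1}$ and $q_{t+1}y_{t+1}$ are in $M$. They are right edges of $f_{t+1}$, because $p_{t+1}q_{t+1}$ is a left edge of that face. Thus we can continue from $f_{t+1}$.

By Lemma~\ref{lem:acyclic} no face repeats, so we stop at some face $f_k$. The edges $p_tx_t$ and $q_ty_t$ for $t\le k$, together with $p_{k+1}q_{k+1}$ if $f_k$ is a hexagon, all lie in $M$. They are distinct, since an edge is a right edge of only one face. As $M$ is a matching, all the named vertices are distinct. So the strip is bounded by a simple cycle, which alternates between right edges in $M$ and left edges in $F$.

Let $F_1$ be the result of flipping this cycle. By \eqref{eq:height}, the flip lowers $\delta$ by~1 on $f_0,\dots,f_k$ and changes it nowhere else. So $F_1$ is closer to $F'$.

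\paragraph{The number of cycles.}
The edges of $F$ on the strip form disjoint paths, and so do the edges of $F_1$, with the same set of ends. Nothing else changes, so the number of cycles depends only on how the paths pair up these ends.

Call it a \emph{swap} to replace two pairs $\{u,v\},\{u',v'\}$ by $\{u,u'\},\{v,v'\}$. If the two pairs lie on different cycles, a swap merges those cycles. If they lie on the same cycle, it replaces that cycle by one or two cycles.

Suppose first that $f_k$ is a hexagon. The pairings for $F$ and $F_1$ are $\Pi_0$ and $\Pi_2$ below, and $\Pi_1$ is an auxiliary pairing:
\begin{align*}
\Pi_0&=\{p_0q_0\}\cup\{x_ty_t:0\le t<k\}\cup\{x_kp_{k+1},\ y_kq_{k+1}\},\\
\Pi_1&=\{p_0q_0\}\cup\{x_ty_t:0\le t\le k\}\cup\{p_{k+1}q_{k+1}\},\\
\Pi_2&=\{p_0x_0,\ q_0y_0\}\cup\{x_ty_t:0<t\le k\}\cup\{p_{k+1}q_{k+1}\}.
\end{align*}
Here $x_t$ is joined to $y_t$ through $p_{t+1}q_{t+1}$ in $F$, and through $p_tq_t$ in $F_1$. Consecutive pairings differ by one swap.

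If the first swap merges two cycles, the second adds at most one, so $c(F_1)\le c(F)$. Otherwise, the first swap adds at most one cycle and merges none. By \eqref{eq:different}, the pairs $p_0q_0$ and $x_0y_0$ then lie on different cycles for $\Pi_1$. The second swap merges those cycles, and again $c(F_1)\le c(F)$.

If $f_k$ is a square, the pairings for $F$ and $F_1$ are $\Pi_1$ and $\Pi_2$ without the pair $p_{k+1}q_{k+1}$. Then \eqref{eq:different} gives $c(F_1)=c(F)-1$.
\end{proof}

\begin{corollary}\label{cor:local}
From any state of an assembly with $n$ vertices, some sequence of at most $n^2$ slides reaches a state with the minimum number of cycles, and no slide in it increases the number of cycles. In particular, in a Hamiltonian solid hexagonal grid graph, every 2-factor can be turned into a Hamiltonian cycle in this way.
\end{corollary}

\begin{proof}
Let $F'$ minimize $c$. As long as $c(F)>c(F')$, some edge of $F'$ joins two cycles of $F$. It is not a wire, because all wires are in $F$. Apply Theorem~\ref{thm:merge} and repeat. The distance to $F'$ falls at every step.
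\end{proof}

\section{Applications}

\subsection{Limits on Gadgets}
\label{sec:gadgets}

A \defn{socket} is a patch that is a single square with four terminals. In every state it uses one of its two perfect matchings, which we label \emph{off} and \emph{on}. Fix an assembly with sockets $1,\dots,m$ among its patches. Let $\mathcal D$ be the family of sets $J\subseteq\{1,\dots,m\}$ such that some state with one cycle has exactly the sockets in $J$ on. The next theorem says that $\mathcal D$ satisfies the exchange axiom of a delta-matroid \cite{Bouchet}.

\begin{theorem}\label{thm:delta}
For all $J,J'\in\mathcal D$ and $j\in J\triangle J'$, there is an $i\in J\triangle J'$, possibly equal to $j$, with $J\triangle\{i,j\}\in\mathcal D$.
\end{theorem}

\begin{proof}
Let $F$ and $F'$ be one-cycle states for $J$ and $J'$. Flip socket $j$ in $F$. This is one swap, so there are now at most two cycles. While some edge of $F'$ outside the $m$ sockets joins two different cycles, apply Theorem~\ref{thm:merge} in its patch. The process terminates, changes none of the sockets, and leaves at most two cycles.

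If one cycle is left, take $i=j$. Otherwise, since $F'$ is connected, an edge of $F'$ in some socket $i$ joins the two cycles. That socket disagrees with $F'$, so $i\in(J\triangle J')\setminus\{j\}$. Its two current edges lie on different cycles, and flipping it merges them.
\end{proof}

A \defn{gadget} is an assembly except that some terminals $t_1,\dots,t_{2d}$ are left without wires. In a state of a gadget these have degree~1. Say that the gadget \defn{simulates a breakable vertex of degree $d$} if its states without cycles connect these terminals in exactly two ways:
\[
\{t_1t_2,\ t_3t_4,\ \dots,\ t_{2d-1}t_{2d}\}
\qquad\text{and}\qquad
\{t_2t_3,\ t_4t_5,\ \dots,\ t_{2d}t_1\}.
\]
We allow any number of states for each of the two, so the simulation need not be parsimonious.

\begin{corollary}\label{cor:nogadget}
For $d\ge2$, a gadget made of 6-patches can simulate a breakable vertex of degree $d$ if and only if $d\le3$.
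\end{corollary}

\begin{proof}
A single square works for $d=2$, and a single hexagon works for $d=3$.

For $d\ge4$, consider the following plane TRVB instance. A breakable vertex $v$ is adjacent to unbreakable vertices $u_1,\dots,u_d$. For each $i<d$, a breakable vertex $s_i$ of degree~2 is adjacent to $u_i$ and $u_{i+1}$. There are exactly two solutions: break $v$ alone, or break all the $s_i$.

In the switch system of Lemma~\ref{lem:switch}, the $s_i$ become sockets. If the gadget existed, we could substitute it for the switch of $v$ and obtain an assembly with $\mathcal D=\{\emptyset,\{1,\dots,d-1\}\}$. Since $d-1\ge3$, this contradicts Theorem~\ref{thm:delta}.
\end{proof}

By Theorem~\ref{thm:trvb-easy}, a reduction that replaces TRVB vertices by such gadgets can encode only instances that are solvable in polynomial time.

\subsection{A Polynomial Case}
\label{sec:narrow}

Call a bounded face of a 6-patch \defn{live} if it can be flipped in some 2-factor. Call the patch \defn{narrow} if no vertex lies on three live faces. This places no limit on the size of the regions without live faces, or on the length and branching of the chains of live faces.

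\begin{theorem}\label{thm:narrow}
Narrow 6-patches can be recognized, and their Hamiltonicity decided, in polynomial time.
\end{theorem}

\begin{proof}
By bipartite matching we can find a 2-factor if there is one, and test each face for being live. If there is no 2-factor, the answer is no. If there is no live face, the 2-factor is unique by Lemma~\ref{lem:flips}. So assume that there is a live face.

By the same lemma, an edge on no live face is in every 2-factor or in none. Delete the edges of the second kind, and regard those of the first kind as wire edges. A vertex on no live face now has two wire edges. A vertex on exactly one live face has one wire edge, as we see from a 2-factor in which that face can be flipped.

Next, suppose live faces $f$ and $g$ share an edge $pq$. Since the patch is narrow, the third faces at $p$ and $q$ are not live. So the two edges of $f$ adjacent to $pq$ change only when $f$ is flipped. They agree whenever $f$ can be flipped, so by Lemma~\ref{lem:flips} every 2-factor uses both or neither. The same holds for $g$. Hence every 2-factor omits exactly one of the following: the edge $pq$, its two neighbors on $f$, or its two neighbors on $g$.

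Pull $f$ and $g$ apart, giving them separate copies $p_fq_f$ and $p_gq_g$ of the edge, and add wires $p_fp_g$ and $q_fq_g$. The graph stays planar. In a 2-factor containing these wires there are four possibilities.
\begin{itemize}
\item Using neither copy corresponds to omitting $pq$.
\item Using only $p_fq_f$ corresponds to omitting the two neighbors on $f$.
\item Using only $p_gq_g$ corresponds to omitting the two neighbors on $g$.
\item Using both copies closes a 4-cycle, so it does not occur in a Hamiltonian cycle.
\end{itemize}
In the first three cases, the surrounding edges are connected to each other exactly as before.

The shared edges are vertex-disjoint, so we can do this at all of them. The live faces become disjoint switches, and the Hamiltonian cycles of the patch correspond to the Hamiltonian cycles of the new graph that use every wire. If the new graph is disconnected, there are none. Otherwise it is a connected switch system with switches of length 4 and~6. Lemma~\ref{lem:switch} turns it into a TRVB instance with breakable degrees 2 and~3, which Theorem~\ref{thm:trvb-easy} solves.
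\end{proof}

\subsection{Open Questions}

The main question is still whether Hamiltonicity of solid hexagonal grid graphs, or more generally of 6-patches, is in P. By Corollary~\ref{cor:local}, it would suffice to find, in polynomial time, a sequence of slides that lowers the number of cycles without ever raising it. The exchange axiom alone is not enough for this, since matroid parity needs exponentially many queries in the oracle model \cite{JK}. Can the delta-matroids of Theorem~\ref{thm:delta} always be represented by efficiently computable matrices, as the single squares and hexagons in Theorem~\ref{thm:narrow} can?

\end{document}
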